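\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\C}{\mathbb C}
\newcommand{\UU}{\mathbb U}
\newcommand{\g}{\mathfrak g}
\newcommand{\sg}{\overline{\mathfrak g}}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fH}{\mathfrak H}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\la}{\lambda}
\newcommand{\SD}{\mathsf S}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\str}{str}

\begin{document}

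\title{Super duality for Whittaker modules via mixed tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Cheng--Wang super duality for Whittaker modules. One computation of homomorphisms between tensor spaces yields a duality for all modules that are polynomial over the tail $\gl(\infty)$. This duality commutes with the Backelin functor and with parabolic induction. Super duality for category $\mc O$ is not used, and is recovered as a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Attaching an infinite tail of type $A$ to a classical Dynkin diagram, the head, produces a Lie algebra $\g$. Making the connecting node odd produces a Lie superalgebra $\sg$. Super duality, conjectured in \cite{CWZ08,CW08} and proved in \cite{CL10,CLW11}, identifies the BGG categories $\mc O^+$ and $\ov{\mc O}^+$ of modules that are polynomial over the tail $\gl(\infty)$. Those proofs match highest weight modules by odd reflections and then compare extension groups. In type $A$, Leonard \cite{Le20} gave another proof using the uniqueness of tensor product categorifications.

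Cheng and Wang \cite{CW25} extended the duality to Whittaker modules. For a nilpotent character $\zeta$ of the head, let $\mc W(\zeta)^+$ and $\ov{\mc W}(\zeta)^+$ be the images of the two BGG categories under the Backelin functor. Their main theorem \cite[Theorem 4.10]{CW25} is an equivalence of properly stratified categories
\begin{equation}\label{eq:main}
\mc W(\zeta)^+\stackrel{\cong}{\longrightarrow}\ov{\mc W}(\zeta)^+
\end{equation}
which matches parabolic standard modules and simple modules. They deduce it from the duality for $\mc O^+$ by realizing both sides as Serre quotients. This uses parabolic cokernel categories for Lie superalgebras, the results of \cite{CCM23,CC24} on the super Backelin functor, and a passage to infinite rank based on \cite{CL20,Le20}.

\subsection{}
Our aim is to prove \eqref{eq:main} directly, in all four classical types (see Theorem~\ref{thm:main}). Both $\g$ and $\sg$ lie in a Lie superalgebra $\tg$ with tail $\gl(\infty|\infty)$. We show that an equivariant map from mixed tensors to polynomial tensors extends uniquely from $\gl(\infty)$ to $\gl(\infty|\infty)$. The action map $\g\otimes M\to M$ of a polynomial module is such a map, so it extends. The failure of the extension to be an action is another such map, so it vanishes.

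Thus $\g$, $\tg$ and $\sg$ have equivalent categories of polynomial modules, with no finiteness or highest weight condition (see Theorem~\ref{thm:poly}). The equivalence does not change the action of the head, and the Backelin functor depends only on that action. This gives the equivalence \eqref{eq:main}, with Schur--Weyl duality and the PBW theorem as the only inputs.

We then construct the properly stratified structure for $\g$ and transport it to $\sg$. For this we quote known results on Whittaker modules over the head, which is a finite-dimensional reductive Lie algebra. No result of \cite{CW25} is used in proving Theorem~\ref{thm:main}. The consequence for finite $W$-algebras follows formally, as it does in \cite{CW25}. Its statement involves the Losev--Shu--Xiao functors, whose construction we do not reprove.

\subsection{}
The algebra $\tg$ and the truncation functors are due to Cheng--Lam and Cheng--Lam--Wang \cite{CL10,CLW11}. Lemma~\ref{lem:key} is an elementary case of Serganova's equivalence between tensor modules over $\gl(\infty|\infty)$ and $\gl(\infty)$ \cite{Se14}; see also \cite{DPS16}. The work closest in spirit is that of Sam and Snowden \cite{SS22} on curried algebras. They express actions on polynomial modules in tensor-categorical terms by working out the relations for each algebra. Kapranov and Serganova \cite{KS26} use the universal category of mixed tensors to generalize a BGG-type resolution. Our contribution is to apply the extension property to the action map and to the module axiom, which yields super duality without writing any relations.

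\subsection{}
Section~\ref{sec:poly} proves the duality for polynomial modules. Section~\ref{sec:Wh} restricts it to Whittaker modules. Section~\ref{sec:strat} supplies the properly stratified structure, states the main theorem, and treats finite $W$-algebras.

\section{Categories of polynomial modules}\label{sec:poly}

In this section we prove super duality for arbitrary modules that are polynomial over the tail.

\subsection{Basic setup}
Let $\UU$ be the natural module, regarded as purely even, of $\gl(m)$, $\mf{so}(2m+1)$, $\mf{sp}(2m)$ or $\mf{so}(2m)$. These are the types $\mf{a,b,c,d}$. Let $V$ be a superspace with a countably infinite homogeneous basis $\{v_i\}$, and let $V_*$ be the span of the dual vectors $v_i^*$.

In type $\mf a$, take the Lie superalgebra of finitary matrices on $\UU\oplus V$. In the other types, take the finitary matrices preserving the natural form on $\UU\oplus V\oplus V_*$. Let $\g(V)$ be the direct sum of this algebra and a central line $\C K$. The \emph{head} $\fH$ is the sum of $\C K$ and the above Lie algebra of $\UU$. The \emph{tail} is
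\[
\fk(V)=\{x+\str(x)K\mid x\in\gl(V)\}\cong\gl(V)=V\otimes V_*,
\]
with matrix units $E_{ij}$. Up to the normalization of $K$, this is the trivial central extension of \cite[\S6.1.6]{CW12}. Everything below also holds with $K=0$.

There is a grading $\g(V)=\bigoplus_{j=-2}^2\g(V)_j$ with
\[
\g(V)_{-1}=\UU^*\otimes V,\qquad \g(V)_0=\fH\oplus\fk(V),\qquad \g(V)_1=\UU\otimes V_*.
\]
The pair $(\g(V)_{-2},\g(V)_2)$ is zero in type $\mf a$, is $(\Lambda^2V,\Lambda^2V_*)$ in types $\mf{b,d}$, and is $(S^2V,S^2V_*)$ in type $\mf c$, in the super sense.

Let $V_{\bar0}$ be purely even and $V_{\bar1}$ purely odd, each with basis indexed by $1,2,\dots$, and let $\wt V=V_{\bar0}\oplus V_{\bar1}$. Our three algebras are
\[
\g=\g(V_{\bar0}),\qquad \sg=\g(V_{\bar1}),\qquad \tg=\g(\wt V).
\]

Put $T^{p,q}(V)=V^{\otimes p}\otimes V_*^{\otimes q}$. Call a $\fk(V)$-module \emph{mixed} if it is a direct summand of a direct sum of modules $T^{p,q}(V)$, and \emph{polynomial} if only $q=0$ is needed. Both classes are closed under tensor products, and the adjoint module $\g(V)$ is mixed. As in \cite[Chapter 6]{CW12}, the parity of a vector is determined by its weight, so all homomorphisms are even.

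By Schur--Weyl--Sergeev duality \cite[Chapter 3]{CW12}, polynomial modules are semisimple. The simple ones are the Schur modules $S_\mu(V)\subset V^{\otimes|\mu|}$, indexed by all partitions $\mu$. The highest weight of $S_\mu(V_{\bar0})$ is $\mu$, and that of $S_\mu(V_{\bar1})$ is the conjugate partition $\mu'$.

Let $\mc P(V)$ be the category of all $\g(V)$-modules that are polynomial over $\fk(V)$. It is closed under subquotients. An object decomposes over $\fH\oplus\fk(V)$ as
\[
M=\bigoplus_\mu M^\mu\otimes S_\mu(V),\qquad M^\mu=\Hom_{\fk(V)}(S_\mu(V),M).
\]
The summands with $|\mu|=d$ form the part of \emph{degree} $d$. The space $\g(V)_j$ lowers degree by $j$.

\subsection{Mixed tensors}
For the rest of this section, $V$ is one of $V_{\bar0},V_{\bar1}$ and $V'$ is the other. For a $\fk(\wt V)$-module $X$, let $\tau X$ be the $\fk(V)$-module of vectors killed by $\fk(V')$. Then
\begin{equation}\label{eq:tauT}
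\tau T^{p,q}(\wt V)=T^{p,q}(V).
\end{equation}
Indeed, suppose a tensor $t$ involves $v_a$ (or $v_a^*$) for an index $a$ of $V'$. Choose an index $b$ of $V'$ that does not occur in $t$. Then $E_{ba}t\ne0$ (or $E_{ab}t\neq0$), since the basis tensors obtained by changing one $a$ to $b$ are all distinct.

It follows that $\tau$ commutes with tensor products of mixed modules, and that
\[
\tau S_\mu(\wt V)=S_\mu(V),\qquad \tau\fk(\wt V)=\fk(V),\qquad \tau\tg=\g(V).
\]
On a polynomial module, $\tau$ selects the weight spaces whose weights are supported on the indices of $V$.

\begin{lem}\label{lem:key}
Let $X$ be a mixed and $Y$ a polynomial $\fk(\wt V)$-module. Then restriction is a bijection
\[
\Hom_{\fk(\wt V)}(X,Y)\stackrel{\cong}{\longrightarrow}\Hom_{\fk(V)}(\tau X,\tau Y).
\]
\end{lem}

\begin{proof}
We may assume that $X=T^{p,q}(\wt V)$ and $Y=\bigoplus_rB_r\otimes\wt V^{\otimes r}$, for vector spaces $B_r$. Let $W$ be $V$ or $\wt V$. For $p\ge q$ and $\sigma\in\mf S_p$, let $c_\sigma:T^{p,q}(W)\to W^{\otimes(p-q)}$ permute the vectors by $\sigma$ and then contract the last $q$ of them with the covectors. The maps $c_\sigma$ for $\wt V$ restrict to those for $V$. So it suffices to show that
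\begin{equation}\label{eq:hom}
\Hom_{\fk(W)}\Big(T^{p,q}(W),\bigoplus_rB_r\otimes W^{\otimes r}\Big)=
\begin{cases}\bigoplus_{\sigma\in\mf S_p}B_{p-q}\otimes c_\sigma,&p\ge q,\\ 0,&p<q.\end{cases}
\end{equation}

Choose $p$ distinct indices of $W$, and call them $1,\dots,p$. The tensor $t=v_1\otimes\dots\otimes v_p$ generates $W^{\otimes p}$: matrix units move its factors one at a time to distinct unused indices, and from there to any desired indices. For a homomorphism $\phi$, the tensors $u\in W^{\otimes p}$ with $\phi(u\otimes W_*^{\otimes q})=0$ form a submodule. Hence $\phi$ is determined by the vectors
\[
\phi(t\otimes v^*_{j_1}\otimes\dots\otimes v^*_{j_q}).
\]
Weights of the target have nonnegative coordinates. So this vector is zero unless $j_1,\dots,j_q$ are distinct elements of $\{1,\dots,p\}$, which settles the case $p<q$. If they are, its weight forces it to be a sum of terms $b\otimes v_{i_1}\otimes\dots\otimes v_{i_{p-q}}$, where $b\in B_{p-q}$ and $(i_1,\dots,i_{p-q},j_1,\dots,j_q)$ is a permutation of $(1,\dots,p)$.

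Thus $\phi$ is determined by $p!$ coefficients in $B_{p-q}$, one for each permutation. For $\phi=b\otimes c_\sigma$, the coefficient of $\sigma$ is $\pm b$ and all others vanish. This proves \eqref{eq:hom}.
\end{proof}

\subsection{Super duality for polynomial modules}
Since $\g(V)$ commutes with $\fk(V')$, we have a functor $\tau:\mc P(\wt V)\to\mc P(V)$.

\begin{thm}\label{thm:poly}
The functor $\tau:\mc P(\wt V)\to\mc P(V)$ is an equivalence, and $(\tau M)^\mu\cong M^\mu$ naturally as $\fH$-modules.
\end{thm}

\begin{proof}
Let $M\in\mc P(V)$. The polynomial $\fk(\wt V)$-module $\wt M=\bigoplus_\mu M^\mu\otimes S_\mu(\wt V)$ has $\tau\wt M=M$. By Lemma~\ref{lem:key}, the action map $\g(V)\otimes M\to M$ extends to a $\fk(\wt V)$-homomorphism $\tg\otimes\wt M\to\wt M$, written $x\otimes w\mapsto xw$. The map
\[
\tg\otimes\tg\otimes\wt M\longrightarrow\wt M,\qquad
x\otimes y\otimes w\longmapsto [x,y]w-x(yw)+(-1)^{|x||y|}y(xw),
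\]
is a $\fk(\wt V)$-homomorphism that vanishes on $\g(V)\otimes\g(V)\otimes M$. By the lemma it is zero, so $\wt M$ is a $\tg$-module. The new and the original actions of the tail are homomorphisms $\fk(\wt V)\otimes\wt M\to\wt M$ that agree on $\fk(V)\otimes M$, so they are equal. Hence $\wt M\in\mc P(\wt V)$, and $\tau$ is essentially surjective.

Now let $M_1,M_2\in\mc P(\wt V)$. A $\g(V)$-homomorphism $\tau M_1\to\tau M_2$ extends uniquely to a $\fk(\wt V)$-homomorphism $f:M_1\to M_2$. The $\fk(\wt V)$-homomorphism $\tg\otimes M_1\to M_2$ given by $x\otimes w\mapsto f(xw)-xf(w)$ vanishes on $\g(V)\otimes\tau M_1$, so it is zero. Hence $\tau$ is fully faithful. The last assertion is the lemma for $X=S_\mu(\wt V)$.
\end{proof}

Applying the theorem to both choices of $V$, we obtain an equivalence
\begin{equation}\label{eq:S}
\SD:\mc P(V_{\bar0})\stackrel{\cong}{\longrightarrow}\mc P(V_{\bar1}),\qquad (\SD M)^\mu\cong M^\mu.
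\end{equation}

For an $\fH$-module $B$, let $\g_{>0}$ act by zero on $B\otimes S_\mu(V_{\bar0})$, and put
\[
\Ind(B,\mu)=U(\g)\otimes_{U(\g_{\ge0})}\big(B\otimes S_\mu(V_{\bar0})\big).
\]
Define $\ov{\Ind}(B,\mu)$ for $\sg$, and the analogous module for $\tg$, in the same way. By the PBW theorem, the latter is $S(\tg_{<0})\otimes B\otimes S_\mu(\wt V)$ over $\tg_0$. It is therefore polynomial, and by \eqref{eq:tauT} the two functors $\tau$ send it to $\Ind(B,\mu)$ and $\ov{\Ind}(B,\mu)$. Thus
\begin{equation}\label{eq:SInd}
\SD\Ind(B,\mu)\cong\ov{\Ind}(B,\mu).
\end{equation}

\section{Categories of Whittaker modules}\label{sec:Wh}

In this section we show that $\SD$ restricts to the Whittaker categories. Definitions are given for $\g$; a bar denotes the same construction for $\sg$.

\subsection{Backelin functor}
Let $\h_0\oplus\mf N$ be the standard Borel subalgebra of $\fH$, with Cartan subalgebra $\h_0$. The standard Borel subalgebra of $\g$ has nilradical $\n=\mf N\oplus\n'$, where $\n'$ is spanned by $\g_{>0}$ and the $E_{ij}$ with $i<j$. Let $\zeta$ be a character of $\mf N$, extended by zero on $\n'$. Let $\mf l\subset\fH$ be the Levi subalgebra whose simple root vectors are those on which $\zeta$ is nonzero, and let $W_{\mf l}$ be its Weyl group.

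We write weights as pairs $(\nu,\gamma)$, with head part $\nu\in\h_0^*$ and tail part $\gamma=(\gamma_1,\gamma_2,\dots)$. In a polynomial module the $\gamma_i$ are nonnegative integers, so integrality is a condition on $\nu$, which we impose equally for $\g$ and $\sg$. The precise convention does not matter: fix any set $\Lambda_0$ of integral weights of $\fH$ that is stable under adding $\h_0$-weights of $\g$. Put
\[
\Lambda(\zeta)^+=\{(\nu,\mu)\mid \nu\in\Lambda_0\text{ is $W_{\mf l}$-antidominant, $\mu$ is a partition}\},\qquad (\nu,\mu)^\natural=(\nu,\mu').
\]

Let $\mc O^+$ be the full subcategory of $\mc P(V_{\bar0})$ of finitely generated, locally $\n$-finite modules that are $\h_0$-semisimple with weights in $\Lambda_0$. For an $\h_0$-semisimple polynomial module $M$, set
\[
\widehat M=\bigoplus_\gamma\prod_\nu M_{(\nu,\gamma)},\qquad
\Gamma M=\{f\in\widehat M\mid\text{each }x-\zeta(x),\ x\in\n,\text{ is nilpotent on }f\}.
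\]
This is the Backelin functor. The direct sum over $\gamma$ is forced by the requirement, made in \cite[\S4.1]{CW25}, that $\Gamma M$ be polynomial. The category $\mc W(\zeta)^+$ is the full subcategory of modules isomorphic to $\Gamma M$ with $M\in\mc O^+$. We also write $\Gamma$ for the Backelin functor of the head, defined using $\prod_\nu B_\nu$ and $x\in\mf N$.

\begin{lem}\label{lem:head}
For both $\g$ and $\sg$, replacing $\n$ by $\mf N$ does not change the definitions of $\mc O^+$ and $\Gamma$. The module $\Gamma M$ is polynomial, and $(\Gamma M)^\mu=\Gamma(M^\mu)$.
\end{lem}

\begin{proof}
Give the tail weight $\gamma$ the height $\sum_ii\gamma_i\ge0$. Then $\mf N$ preserves height. The root vectors of $\n'$ lower height, and all but finitely many of them kill a given vector. So $\n'$ acts locally finitely. As $U(\n)=U(\n')U(\mf N)$, local $\n$-finiteness is equivalent to local $\mf N$-finiteness.

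The vectors of $\widehat M$ satisfying the nilpotency condition for all $x\in\mf N$ form a submodule, because $\operatorname{ad}x$ is nilpotent. On the associated graded space of this submodule for the height filtration, any $x\in\n$ acts as its $\mf N$-component. So the condition holds for all $x\in\n$.

Finally, a given $\gamma$ occurs in only finitely many $S_\mu(V)$, each time with finite multiplicity. Hence $\widehat M=\bigoplus_\mu\big(\prod_\nu M^\mu_\nu\big)\otimes S_\mu(V)$, which gives the last assertion.
\end{proof}

\subsection{The equivalence}
Let $M_\fH(\nu,\zeta)$ be the standard Whittaker $\fH$-module, which is parabolically induced from Kostant's simple Whittaker $\mf l$-module. It has a unique simple quotient $L_\fH(\nu,\zeta)$ \cite{McD85,MS97}. By induction in stages, the parabolic standard Whittaker modules for $\la=(\nu,\mu)$ are
\[
N(\la,\zeta)=\Ind(M_\fH(\nu,\zeta),\mu),\qquad
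\ov N(\la^\natural,\zeta)=\ov{\Ind}(M_\fH(\nu,\zeta),\mu).
\]
Their submodules are graded by degree, and a proper submodule meets the lowest degree part properly. So they have unique simple quotients $L(\la,\zeta)$ and $\ov L(\la^\natural,\zeta)$.

\begin{prop}\label{prop:equiv}
The functor $\SD$ restricts to equivalences $\mc O^+\cong\ov{\mc O}^+$ and $\mc W(\zeta)^+\cong\ov{\mc W}(\zeta)^+$, and $\SD\Gamma\cong\ov\Gamma\SD$. It sends $N(\la,\zeta)$ to $\ov N(\la^\natural,\zeta)$ and $L(\la,\zeta)$ to $\ov L(\la^\natural,\zeta)$.
\end{prop}

\begin{proof}
The equivalence $\SD$ identifies lattices of submodules, so it preserves and reflects finite generation. By Lemma~\ref{lem:head}, the other conditions defining $\mc O^+$ concern only the $\fH$-modules $M^\mu$. Hence $\mc O^+\cong\ov{\mc O}^+$ by \eqref{eq:S}.

Define $\Gamma$ for $\tg$ by the formula above, with $\mf N$ in place of $\n$. The last two paragraphs of the proof of Lemma~\ref{lem:head} show that it gives a polynomial $\tg$-module. The functor $\Gamma$ operates on each tail weight space separately, while $\tau$ selects some of these spaces. So $\tau\Gamma M=\Gamma\tau M$ for both choices of $V$. Therefore $\SD\Gamma\cong\ov\Gamma\SD$, and $\SD$ identifies the two image categories. The statement on $N(\la,\zeta)$ is \eqref{eq:SInd}, and the one on $L(\la,\zeta)$ follows by taking simple quotients.
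\end{proof}

\begin{rem}
For $\zeta=0$, the proposition is super duality for $\mc O^+$, with its matching of parabolic Verma modules and simple modules. More generally, \eqref{eq:S} restricts to any subcategory defined by conditions on the $\fH$-modules $M^\mu$. Integrality has played no role so far.
\end{rem}

\section{Properly stratified structure}\label{sec:strat}

In this section we lift the stratified structure from $\fH$ to $\g$, and then conclude. We abbreviate $\fk=\fk(V_{\bar0})$ and $S_\mu=S_\mu(V_{\bar0})$.

\subsection{Whittaker modules over the head}
Consider a category of modules whose simple objects $L_\la$ are indexed by a poset. It is \emph{properly stratified} if it has objects and surjections $P_\la\to\Delta_\la\to N_\la\to L_\la$ with the following properties. Kernels and subquotients are those of modules.
\begin{enumerate}
\item[(S1)] $P_\la$ is a projective cover of $L_\la$, and every object is a quotient of a finite sum of these.
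\item[(S2)] $\ker(P_\la\to\Delta_\la)$ has a finite filtration with factors $\Delta_\xi$, $\xi\succ\la$.
\item[(S3)] $\Delta_\la$ has a finite filtration with all factors isomorphic to $N_\la$.
\item[(S4)] Every simple subquotient of $\ker(N_\la\to L_\la)$ is some $L_\xi$ with $\xi\prec\la$.
\end{enumerate}
The $\Delta_\la$ are the standard objects and the $N_\la$ are the proper standard objects.

Let $\mc O_\fH$ be the BGG category of $\fH$ with weights in $\Lambda_0$. Let $\mc W_\fH$ be the full subcategory of $\fH$-modules isomorphic to $\Gamma B$ with $B\in\mc O_\fH$. For $W_{\mf l}$-antidominant $\nu$, let $P_\fH(\nu)\in\mc O_\fH$ be the projective cover of the simple module $L_\fH(\nu)$. Let $\Delta_\fH(\nu)$ be parabolically induced from the corresponding projective cover for $\mf l$. Write $P_\fH(\nu,\zeta)$ and $\Delta_\fH(\nu,\zeta)$ for their images under $\Gamma$. We use the following facts about the reductive Lie algebra $\fH$.
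\begin{enumerate}
\item[(H1)] \cite{Ba97} The functor $\Gamma$ is exact on $\mc O_\fH$, and $\Gamma(D\otimes B)=D\otimes\Gamma B$ for finite-dimensional weight modules $D$. It sends Verma modules to standard Whittaker modules. It sends $L_\fH(\nu)$ to $L_\fH(\nu,\zeta)$ if $\nu$ is $W_{\mf l}$-antidominant, and to zero otherwise.
\item[(H2)] \cite[Theorem 37, Corollary 38]{CCM23} The functor $\Gamma$ identifies $\mc W_\fH$ with the Serre quotient of $\mc O_\fH$ by $\ker\Gamma$. In particular, $\Gamma:\Hom_\fH(P_\fH(\nu),B)\to\Hom_\fH(P_\fH(\nu,\zeta),\Gamma B)$ is bijective for $B\in\mc O_\fH$.
\item[(H3)] \cite{MaS05}, \cite[Section 5]{CCM23} The category $\mc W_\fH$ is properly stratified by $P_\fH(\nu,\zeta)\to\Delta_\fH(\nu,\zeta)\to M_\fH(\nu,\zeta)\to L_\fH(\nu,\zeta)$, for the usual order on $W_{\mf l}$-antidominant weights.
\end{enumerate}
By (H1) and (H2), $\mc W_\fH$ is a full abelian subcategory of finite length whose simple objects are simple modules. By induction on length, it is closed under subquotients.

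\subsection{Projective modules}
Let $\g_{>0}$ and $\fk$ act by zero on $\fH$-modules.

\begin{lem}\label{lem:free}
For each partition $\mu$ there is a $\g_{\ge0}$-module $R_\mu$, polynomial of finite length over $\fk$, whose part of highest degree is $S_\mu$, such that the functor $F_\mu(B)=U(\g)\otimes_{U(\g_{\ge0})}(R_\mu\otimes B)$ satisfies
\begin{equation}\label{eq:adj}
\Hom_\g(F_\mu(B),M)=\Hom_\fH(B,M^\mu)
\end{equation}
for all $\fH$-modules $B$ and all $M\in\mc P(V_{\bar0})$.
\end{lem}

\begin{proof}
Let $X=U(\g_{\ge0})\otimes_{U(\g_0)}S_\mu\cong S(\g_{>0})\otimes S_\mu$. Its part of degree $|\mu|-j$ is a summand of a finite sum of copies of $T^{|\mu|,j}$. By \eqref{eq:hom}, $\Hom_\fk(X,S_\kappa)$ is finite-dimensional, and is zero if $|\kappa|>|\mu|$. So the $\fk$-module $X$ has a largest polynomial quotient $R_\mu=X/X'$. It has finite length, and its part of highest degree is $S_\mu$.

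The subspace $X'$ is $\fH$-stable, since $\fH$ commutes with $\fk$. Let $j>0$. All but finitely many root vectors of $\g_j$ send a given weight vector of $X$ to a weight with a negative tail coordinate, and hence into $X'$. So the action $\g_j\otimes X\to R_\mu$ amounts to a $\fk$-homomorphism $X\to\g_{-j}\otimes R_\mu$. The target is polynomial, so this map kills $X'$. Thus $R_\mu$ is a $\g_{\ge0}$-module.

By the tensor identity, $\Hom_\fH(B,M^\mu)=\Hom_{\g_{\ge0}}(X\otimes B,M)$. Every map on the right kills $X'\otimes B$, because $M$ is polynomial. This gives \eqref{eq:adj}.
\end{proof}

The module $F_\mu(B)$ is generated by $S_\mu\otimes B$. By the PBW theorem, $F_\mu(B)^\kappa=D_\kappa\otimes B$, where $D_\kappa=(U(\g_{<0})\otimes R_\mu)^\kappa$ is a finite-dimensional $\fH$-module. The same holds for $\Ind(B,\mu)$, with $S_\mu$ in place of $R_\mu$. So Lemma~\ref{lem:head} and (H1) show that the natural maps
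\begin{equation}\label{eq:GF}
F_\mu(\Gamma B)\longrightarrow\Gamma F_\mu(B),\qquad \Ind(\Gamma B,\mu)\longrightarrow\Gamma\Ind(B,\mu)
\end{equation}
are isomorphisms for $B\in\mc O_\fH$.

Let $\mc D\subset\mc P(V_{\bar0})$ consist of the modules $M$ with $M^\mu\in\mc W_\fH$ for all $\mu$. It is closed under subquotients.

\begin{prop}\label{prop:intrinsic}
The category $\mc W(\zeta)^+$ consists of the finitely generated modules in $\mc D$.
\end{prop}

\begin{proof}
By \eqref{eq:adj}, any $M\in\mc O^+$ is a quotient of a finite sum of modules $F_\mu(B)$ with $B\in\mc O_\fH$. So every $M^\kappa$ lies in $\mc O_\fH$, and $\Gamma$ is exact on such modules. By \eqref{eq:GF}, $\Gamma M$ is a finitely generated object of $\mc D$.

For the converse, call a module \emph{admissible} if it is a finite sum of modules $F_\mu(P_\fH(\nu))$ with $(\nu,\mu)\in\Lambda(\zeta)^+$. If $F$ and $F'$ are admissible, then every homomorphism $\Gamma F'\to\Gamma F$ has the form $\Gamma\phi$, by \eqref{eq:adj}, \eqref{eq:GF} and (H2). By \eqref{eq:adj} and (H3), every object of $\mc D$ is a sum of homomorphic images of such modules $\Gamma F'$.

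A finitely generated object of $\mc D$ is therefore $\Gamma F/Y$, where $F$ is admissible and $Y$ is the sum of the images of some maps $\Gamma\phi$. Let $Z\subset F$ be the sum of the images of these $\phi$. Each $F^\kappa$ has finite length, so finitely many $\phi$ suffice to produce $Z^\kappa$. Exactness gives $\Gamma Z=Y$. Hence $\Gamma F/Y\cong\Gamma(F/Z)$, and $F/Z\in\mc O^+$.
\end{proof}

For $\la=(\nu,\mu)\in\Lambda(\zeta)^+$, put $\Delta(\la,\zeta)=\Ind(\Delta_\fH(\nu,\zeta),\mu)$. By \eqref{eq:GF}, this is the image under $\Gamma$ of the standard object $\Ind(\Delta_\fH(\nu),\mu)$ of \cite{CW25}. Order $\Lambda(\zeta)^+$ by
\[
(\nu,\mu)\prec(\eta,\kappa)\quad\text{if }|\mu|>|\kappa|,\quad\text{or if }\mu=\kappa\text{ and }\nu<\eta.
\]
This order is invariant under $\natural$.

\begin{prop}\label{prop:strat}
The category $\mc W(\zeta)^+$ is properly stratified, with standard, proper standard and simple objects $\Delta(\la,\zeta)$, $N(\la,\zeta)$ and $L(\la,\zeta)$, for $\la\in\Lambda(\zeta)^+$.
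\end{prop}

\begin{proof}
These modules lie in $\mc W(\zeta)^+$ by Proposition~\ref{prop:intrinsic}. The lowest degree part of a simple object of $\mc D$ is killed by $\g_{>0}$ and is simple over $\g_0$. So it is $L_\fH(\nu,\zeta)\otimes S_\mu$ for a unique $\la=(\nu,\mu)\in\Lambda(\zeta)^+$, and the object is $L(\la,\zeta)$.

Property (S3) follows from (H3), since induction is exact. For (S4), a simple subquotient of $\ker(N(\la,\zeta)\to L(\la,\zeta))$ has a label $(\eta,\kappa)$ with $|\kappa|\ge|\mu|$. If equality holds, then comparing lowest degree parts gives $\kappa=\mu$, and $\eta<\nu$ by (H3).

Let $F=F_\mu(P_\fH(\nu,\zeta))$. By \eqref{eq:adj}, it is projective in $\mc D$ and has a finite-dimensional endomorphism algebra. So it is a finite sum of finitely generated projectives with local endomorphism algebras, and each of these is the projective cover of a simple object. Every object of $\mc W(\zeta)^+$ is a quotient of a finite sum of such modules $F$.

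Let $F_{\le d}$ be the submodule generated by the parts of degree at most $d$. It is induced from the corresponding submodule of $R_\mu\otimes P_\fH(\nu,\zeta)$. Hence $F_{\le|\mu|}=F$, and for $0\le d\le|\mu|$,
\[
F_{\le d}/F_{\le d-1}\cong\bigoplus_{|\kappa|=d}\Ind(Q_\kappa,\kappa),\qquad Q_\kappa=(R_\mu)^\kappa\otimes P_\fH(\nu,\zeta).
\]
Each $Q_\kappa$ is projective in $\mc W_\fH$, since tensoring with $(R_\mu)^\kappa$ has an exact right adjoint on $\mc W_\fH$.

This filtration is functorial, and every endomorphism of a layer is induced from its lowest degree part. So the layers of any direct summand of $F$ have the same form, with each $Q_\kappa$ replaced by a summand. The top layer of $F$ is $\Ind(P_\fH(\nu,\zeta),\mu)$, and $P_\fH(\nu,\zeta)$ is indecomposable. This layer thus belongs to a single indecomposable summand $P(\la,\zeta)$, which maps onto $L(\la,\zeta)$. This proves (S1). Applying (H3) in each layer of $P(\la,\zeta)$ gives (S2).
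\end{proof}

\subsection{Super duality for Whittaker modules}
For $\la=(\nu,\mu)$, put $\ov\Delta(\la^\natural,\zeta)=\ov{\Ind}(\Delta_\fH(\nu,\zeta),\mu)$.

\begin{thm}[{cf.~\cite[Theorem 4.10]{CW25}}]\label{thm:main}
The categories $\mc W(\zeta)^+$ and $\ov{\mc W}(\zeta)^+$ are properly stratified, and $\SD$ is an equivalence of properly stratified categories between them. For $\la\in\Lambda(\zeta)^+$, it sends $\Delta(\la,\zeta)$, $N(\la,\zeta)$ and $L(\la,\zeta)$ to $\ov\Delta(\la^\natural,\zeta)$, $\ov N(\la^\natural,\zeta)$ and $\ov L(\la^\natural,\zeta)$, respectively.
\end{thm}

\begin{proof}
The equivalence and the correspondence of modules are given by Proposition~\ref{prop:equiv} and \eqref{eq:SInd}. The functor $\SD$ is exact and $\natural$ preserves the order. So properties (S1)--(S4), established in Proposition~\ref{prop:strat}, pass to $\ov{\mc W}(\zeta)^+$, with projective covers $\SD P(\la,\zeta)$.
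\end{proof}

\subsection{Finite $W$-algebras}
Let $e$ be the principal nilpotent element of $\mf l$ corresponding to $\zeta$. The duality of \cite[Theorem 6.18]{CW25} concerns the images of $\mc W(\zeta)^+$ and $\ov{\mc W}(\zeta)^+$ under functors $\mc K$ and $\ov{\mc K}$ to modules over $U(\g,e)$ and $U(\sg,e)$. These functors come from the decomposition theorems of Losev and Shu--Xiao \cite{Los12,SX20}, and they are part of the statement. We take them as given, with the two properties stated in \cite[Section 6]{CW25}: they are fully faithful, and they send parabolic standard Whittaker modules to parabolic Verma modules. Theorem~\ref{thm:main} then gives the following at once.

\begin{cor}
Given such functors, $\ov{\mc K}\circ\SD\circ\mc K^{-1}$ is an equivalence $\mc K(\mc W(\zeta)^+)\to\ov{\mc K}(\ov{\mc W}(\zeta)^+)$. It sends the parabolic Verma module labelled by $\la$ to the one labelled by $\la^\natural$.
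\end{cor}

\begin{rem}
In \cite[\S6.5]{CW25}, the functor $\mc K$ is extended to infinite rank on the ground that $[f,\g]$ is finite-dimensional, where $(e,h,f)$ is an $\mf{sl}(2)$-triple. For $e\ne0$, however, this space contains the infinite-dimensional subspace $f\UU^*\otimes V_{\bar0}$. That extension therefore needs a further argument, which we do not supply. Theorem~\ref{thm:main} does not depend on it.
\end{rem}

\end{document}
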